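\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\FV}{\s{FV}}
\newcommand{\hd}{\s{hd}}
\newcommand{\mt}{\s{match}}
\newcommand{\rk}{\s{rk}}
\newcommand{\lam}{\s{lam}}
\newcommand{\case}{\s{case}}
\newcommand{\cons}{\s{cons}}
\newcommand{\nil}{\s{nil}}
\newcommand{\get}{\s{get}}
\newcommand{\lh}{\s{lh}}
\newcommand{\nat}{\s{nat}}
\newcommand{\lst}{\s{list}}
\newcommand{\dle}{\sqsubseteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\meet}{\mathop{\mbox{\Large$\sqcap$}}}
\newcommand{\ml}{\boldsymbol{\lambda}}
\newcommand{\app}{\mathbin{+\!\!+}}

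\begin{document}

\title{Exact domain models for lambda calculi with rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the untyped lambda calculus extended by a finitely branching system of algebraic rewrite rules, which may overlap and may match on defined symbols. We construct a strict domain model in which every term with a value other than $\bot$ is strongly normalising. For left-linear systems the converse holds for all terms, and a weighted form of the model computes the exact length of the longest reduction. Left-linearity cannot be dropped: every non-linear left hand side belongs to a rule for which no strict model characterises strong normalisation. As an application, system $F$ with modified bar recursion, choice, permutative conversions and a left-linear first-order system is strongly normalising exactly when the first-order system terminates in the presence of choice.
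\end{abstract}

\maketitle

\section{Introduction}

Typed $\lambda$-calculi used in proof theory and in proof assistants usually contain constants governed by rewrite rules. Some rules, such as those for bar recursion, terminate for reasons of continuity, which are awkward to express in a computability proof. Berger \cite{Ber05} proposed to move such arguments into a strict domain model of the untyped calculus. One shows once that a term with a value $\neq\bot$ is strongly normalising. For a particular typed calculus it then remains to check that the constants have total values. His theorem \cite[Theorem~3.6]{Ber05} concerns left-linear, non-overlapping rules with constructor patterns, and it assumes that certain recursion-free approximations of the term are strongly normalising.

Coquand and Spiwack \cite{CS07} removed the assumption on approximations by using a lattice of filters of intersection types. Berger \cite{Ber08} then admitted overlapping rules and proved the converse implication under a side condition.\footnote{The full text of \cite{Ber08} was not available to us. Our account follows its abstract and our recollection of its setting.} Riba \cite{Rib07} characterised strong normalisation for a class of simple nondeterministic rules by union and intersection types. The three domain models all separate constructors from defined constants. They therefore do not treat associativity, distributivity or permutative conversions, a limitation pointed out already in \cite{Ber05}.

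In this paper the arguments of a left hand side may be built from variables and arbitrary constants. The only standing assumption is finite branching. We prove the following.
\begin{itemize}
\item[(a)] For every rewrite system, left-linear or not, a term with a value $\neq\bot$ is strongly normalising (Theorem~\ref{thm-main}).
\item[(b)] For every left-linear system the converse holds for all terms, open or closed, with no side condition (Theorem~\ref{thm-main}).
\item[(c)] For every left-linear system, a weighted version of the model gives the exact length of the longest reduction of each term (Theorem~\ref{thm-length}).
\item[(d)] Statement (b) does not extend to all systems. For each non-linear left hand side there is a one-rule system that has no exact strict model of any kind (Theorem~\ref{thm-nonlinear}). Patterns with binders or applied variables lead to the same obstruction.
\end{itemize}

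A value in our model has two parts. One is a function, which says how the term behaves when applied. The other is a compact set, which bounds the constant-headed terms it can reduce to. A constant contributes both as an inert symbol and through its rules. Thus it can be matched on and rewritten at the same time, and a failed match is not an error.

Several ingredients come from earlier work. The use of a top element is from \cite{CS07}, and nondeterministic values appear in \cite{Ber08}. Nested sets of constructor terms were used for first-order nondeterministic rewriting in \cite{LRS09}. Our soundness proof uses Pitts' construction of relations on recursive domains \cite{Pit96}. Exact reduction lengths were obtained by de Vrijer \cite{Vri87} for the simply typed calculus, and by Bernadet and Graham-Lengrand \cite{BG13} for the pure untyped calculus and two calculi of explicit substitutions. Our weights follow de Vrijer's idea of charging for discarded arguments. In typed settings, matching on defined symbols can also be handled by strict functionals \cite{PS95} or by the computability closure \cite{Bla16}, both of which give sufficient conditions.

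Section~\ref{sec-term} fixes the calculus and a running example. Section~\ref{sec-model} constructs the model and proves (a) and (b). Sections~\ref{sec-length} and~\ref{sec-limits} prove (c) and (d). Section~\ref{sec-type} derives a criterion for typed calculi, and Section~\ref{sec-appl} applies it to the running example.

\section{The type free $\lambda$-calculus with algebraic rewriting}\label{sec-term}

Let $\s{Var}$ be a countably infinite set of variables and $\mathcal C$ a set of constants. \emph{Terms} and \emph{patterns} are given by
\[
\Lambda\ni M,N,K ::= x\mid c\mid \lambda xM\mid MN,\qquad\qquad P ::= x\mid cP_1\ldots P_n\quad(n\ge0).
\]
A pattern is \emph{linear} if no variable occurs in it twice. A \emph{rewrite system} $\R$ is a set of rules $c\vec P\mapsto R$, where $R$ is a term with $\FV(R)\subseteq\FV(\vec P)$. It is \emph{left-linear} if all its left hand sides are linear. Constants have no fixed arity. We write $\to$ for one step of $\beta$-reduction or rewriting, anywhere in a term. The calculus of \cite{Ber05} is a special case, with $\s{co}(M_1,\ldots,M_k)$ written as $\s{co}\,M_1\ldots M_k$.

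The \emph{shape} of a pattern is obtained by replacing all its variables by one placeholder. Unless we say otherwise, $\R$ is \emph{finitely branching}: up to renaming, only finitely many rules have a left hand side of any given shape. Every term then has finitely many one-step reducts. By K\"onig's lemma a strongly normalising term $M$ has a longest reduction, whose length we denote by $h(M)$. For other terms we put $h(M)=\infty$. The \emph{measure} of a strongly normalising term is the pair $(h(M),\text{size of }M)$, ordered lexicographically. Proper subterms and proper reducts have smaller measure.

Every term has exactly one of the forms
\[
x\vec N,\qquad \lambda xN,\qquad (\lambda xN)K\vec N,\qquad c\vec N.
\]
We call the displayed terms $N,K,N_i$ its \emph{components}. A step is \emph{inner} if it takes place within a component. Any other step is a \emph{head step}. It contracts $(\lambda xN)K$ in the third form, or a prefix $cN_1\ldots N_j$ in the fourth.

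Our running example has constants $\s T,\s F,0,\s S,\nil,\cons,\s{inl},\s{inr}$ without rules. It contains primitive recursion, list operations and nondeterministic choice:
\begin{equation}\label{eq-basic}
\begin{array}{ll}
\s{if}\;\s T\,u\,v\mapsto u & \s{if}\;\s F\,u\,v\mapsto v\\
\s{rec}\,u\,v\,0\mapsto u & \s{rec}\,u\,v\,(\s Sn)\mapsto v\,n\,(\s{rec}\,u\,v\,n)\\
n<0\mapsto\s F\qquad 0<\s Sm\mapsto\s T\qquad & \s Sn<\s Sm\mapsto n<m\\
\lh\,\nil\mapsto0 & \lh(\cons\,u\,s)\mapsto\s S(\lh\,s)\\
\get(\cons\,u\,s)\,0\mapsto u & \get(\cons\,u\,s)(\s Sn)\mapsto\get\,s\,n\\
\nil\app t\mapsto t & (\cons\,u\,s)\app t\mapsto\cons\,u\,(s\app t)\\
u\oplus v\mapsto u & u\oplus v\mapsto v
\end{array}
\end{equation}
Write $s*x$ for $s\app(\cons\,x\,\nil)$. We take modified bar recursion \cite{BBC98,BO05} in the form given in \cite{Ber05}, where an auxiliary constant guards the recursive call as in \cite{Vog76}:
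\begin{equation}\label{eq-bar}
\begin{array}{rcl}
\Phi ygs&\mapsto& y(\lambda k.\Psi ygsk(k<\lh\,s))\\
\Psi ygsk\s T&\mapsto&\get\,s\,k\\
\Psi ygsk\s F&\mapsto& gk(\lambda x.\Phi yg(s*x))
\end{array}
\end{equation}
The remaining rules lie outside the constructor discipline. For sums we have
\begin{equation}\label{eq-case}
\begin{array}{rcl}
\case\,(\s{inl}\,u)\,f\,g&\mapsto& fu\\
\case\,(\s{inr}\,u)\,f\,g&\mapsto& gu\\
\case\,m\,f\,g\,z&\mapsto&\case\,m\,(\lambda x.fxz)\,(\lambda x.gxz)\\
\case\,(\case\,m\,f'g')\,f\,g&\mapsto&\case\,m\,(\lambda x.\case\,(f'x)fg)\,(\lambda x.\case\,(g'x)fg)
\end{array}
\end{equation}
Together with $\beta$, the last two rules simulate the permutative conversions of natural deduction for $\to$ and $\vee$. Finally we allow a first-order system, for instance
\begin{equation}\label{eq-arith}
\begin{array}{lll}
0+y\mapsto y& \s Sx+y\mapsto\s S(x+y)&(x+y)+z\mapsto x+(y+z)\\
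0\times y\mapsto0\quad&\s Sx\times y\mapsto (x\times y)+y\quad& x\times(y+z)\mapsto (x\times y)+(x\times z)
\end{array}
\end{equation}

\section{A domain model characterising strong normalisation}\label{sec-model}

Topological notions refer to the Scott topology, and compact elements are called \emph{finite}. For an algebraic dcpo $X$ let $\Q X$ be the set of compact upper subsets of $X$, including $\emptyset$, ordered by reverse inclusion. This is the Smyth powerdomain with a top added. We use the following standard facts \cite{AJ94,GHK03}.
\begin{itemize}
\item[(Q1)] $\Q X$ is an algebraic dcpo, and its directed suprema are intersections.
\item[(Q2)] The map $x\mapsto\up x$, binary union and cartesian product are continuous. For continuous $k\colon X\to\Q Y$ and $H\in\Q X$, the set $\bigcup_{x\in H}k(x)$ lies in $\Q Y$ and depends continuously on $(H,k)$.
\item[(Q3)] If $X$ is an algebraic lattice, then $\meet\colon\Q X\to X$ is continuous.
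\end{itemize}
If $X$ is a disjoint union of algebraic dcpos with binary joins, then intersection is also a continuous operation on $\Q X$, by (Q2).

Fix a set $\Ob\subseteq\mathcal C\times\N$. A term $cK_1\ldots K_n$ is \emph{observable} if $(c,n)\in\Ob$. An \emph{observable pattern} is a variable, or an observable term $c\vec P$ in which each $P_i$ is an observable pattern. We require that in every rule $c\vec P\mapsto R$ the $P_i$ are observable patterns. The choice $\Ob=\mathcal C\times\N$ works for all $\R$, but a smaller $\Ob$ makes totality easier to prove.

Write $D_+$ for $D\setminus\{\bot\}$. We let $D$ be the inverse limit solution, in algebraic lattices, of
\[
D=\bigl([D_+\to D]\times\Q X\bigr)_\bot,\qquad X=\{c(\vec a)\mid (c,n)\in\Ob,\ \vec a\in D_+^n\}.
\]
Here $X$ is a disjoint union, and $[D_+\to D]$ is the lattice of continuous functions. The right hand side is built from locally continuous functors on strict maps: strict function space, lifting, smash product, coalesced sum, and Smyth powerdomain with a top. Hence the solution exists \cite{AJ94}. It depends on $\Ob$ only.

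For $d=\langle f,H\rangle$ put $\hd(d)=H$, the set of \emph{heads} of $d$, and put $d\,a=f(a)$ for $a\ne\bot$. Put $\bot\,a=d\,\bot=\bot$. The greatest element is $\top=\langle\ml a.\top,\emptyset\rangle$. For continuous $f\colon D_+\to D$ let $\lam(f)=\langle f,\emptyset\rangle$ if $f(\top)\neq\bot$, and $\lam(f)=\bot$ otherwise. Application and $\lam$ are continuous, and $\lam(f)\,a=f(a)$ for all $a\neq\bot$.

The inverse limit comes with an increasing chain of projections $p_n$ whose supremum is the identity. They satisfy $p_0(d)=\bot=p_n(\bot)$ and, for $d\ne\bot$,
\[
p_{n+1}(d)=\bigl\langle\ml a.\,p_n(d\,p_n(a)),\ \up\{c(p_n\vec a)\mid c(\vec a)\in\hd(d)\}\bigr\rangle,
\]
except that $p_{n+1}(d)=\bot$ if $p_n(a_i)=\bot$ for some $c(\vec a)\in\hd(d)$ and some $i$. The \emph{rank} $\rk(d)$ of $d\in D_+$ is the least $n$ with $p_n(d)\ne\bot$. The sets $\{d\mid\rk(d)\le n\}$ are open, and the arguments of a head of $d$ have smaller rank than $d$.

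\begin{lem}\label{lem-meet}
Let $a\neq\bot$.
\begin{itemize}
\item[(a)] If $Z\subseteq D$ is compact, then $(\meet Z)\,a=\meet_{d\in Z}d\,a$. If also $\bot\notin Z$, then $\meet Z\ne\bot$ and $\hd(\meet Z)=\bigcup_{d\in Z}\hd(d)$.
\item[(b)] If $\emptyset\ne Y\subseteq D_+$, then $(\bigsqcup Y)\,a=\bigsqcup_{d\in Y}d\,a$ and $\hd(\bigsqcup Y)=\bigcap_{d\in Y}\hd(d)$.
\item[(c)] If $d\ne\bot$, then $\hd(d)\subseteq\up F$ for a finite set $F\subseteq X$ whose members have arguments of rank less than $\rk(d)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) If $\bot\in Z$, both sides of the first equation are $\bot$. Otherwise, by (Q2) and (Q3), the pointwise infimum of the function parts is continuous and the union of the sets of heads is compact. The pair of these is the infimum of $Z$.

(b) Suprema of continuous functions are pointwise. Binary and directed suprema in $\Q X$ are intersections.

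(c) The members of $X$ with arguments of rank less than $\rk(d)$ form an open set containing the compact set $\hd(d)$. Cover it by the open sets $\up u$, for its finite elements $u$, and take a finite subcover.
\end{proof}

For $\alpha\in D^{\mathcal C}$ and $\eta\in D^{\s{Var}}$ define
\[
\sem x^\alpha\eta=\eta(x),\qquad \sem c^\alpha\eta=\alpha(c),\qquad \sem{MN}^\alpha\eta=(\sem M^\alpha\eta)(\sem N^\alpha\eta),
\]
\[
\sem{\lambda xM}^\alpha\eta=\lam(\ml a.\sem M^\alpha\eta_x^a).
\]
This is continuous in $\alpha$ and $\eta$, and it depends on $\eta$ only at the free variables. Induction on $M$ gives $\sem{M\sigma}^\alpha\eta=\sem M^\alpha(\ml x.\sem{\sigma x}^\alpha\eta)$ for each substitution $\sigma$.

For an observable pattern $P$ and $d\in D_+$ define $\mt(P,d)\in\Q(D^{\s{Var}})$ by
\begin{gather*}
\mt(x,d)=\{\eta\mid d\dle\eta(x)\},\qquad
\mt(c\vec P,d)=\bigcup_{c(\vec a)\in\hd(d)}\mt(\vec P,\vec a),\\
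\mt(\vec P,\vec a)=\bigcap_i\mt(P_i,a_i).
\end{gather*}
If $\vec P$ and $\vec a$ differ in length, the last set is empty. By (Q2), matching is continuous in $d$; in particular the set of matches shrinks as $d$ grows. Membership of $\eta$ depends only on its values on $\FV(P)$, and for a match these values are $\ne\bot$.

Lemma~\ref{lem-meet}(c) and induction on $\rk(d)$ show that the patterns $P$ with $\mt(P,d)\neq\emptyset$ have only finitely many shapes. So at any $\vec a\in D_+^n$, and above it, only finitely many rules contribute to
\[
Z_c(\vec a)=\up\{\sem R^\alpha\eta\mid c\vec P\mapsto R\in\R,\ \eta\in\mt(\vec P,\vec a)\}.
\]
Hence $Z_c(\vec a)$ is compact and depends continuously on $\vec a$ and $\alpha$. Given $\alpha$, let $v_c\colon\coprod_nD_+^n\to D$ be the least continuous solution of
\begin{equation}\label{eq-v}
v_c(\vec a)=c\langle\vec a\rangle\sqcap\meet Z_c(\vec a),\qquad\text{where }\ c\langle\vec a\rangle:=\langle\ml b.v_c(\vec a,b),\ H_c(\vec a)\rangle .
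\end{equation}
Here $H_c(\vec a)$ is $\up c(\vec a)$ if $(c,n)\in\Ob$, and $\emptyset$ otherwise. Put $\Gamma(\alpha)(c)=v_c()$, and let $\alpha_\R$ be the least fixed point of the continuous operator $\Gamma$. We write $\sem M\eta$ for $\sem M^{\alpha_\R}\eta$. We write $\sem M$ when $\eta$ is constantly $\top$, and $\sem\sigma$ for the environment $\ml x.\sem{\sigma x}$.

\begin{lem}\label{lem-unfold}
For $\vec a\in D_+^n$ we have $\Gamma(\alpha)(c)\,\vec a=c\langle\vec a\rangle\sqcap\meet Z^*_c(\vec a)$, where
\[
Z^*_c(\vec a)=\{z\,a_{j+1}\cdots a_n\mid 0\le j\le n,\ z\in Z_c(a_1,\ldots,a_j)\}
\]
is compact.
\end{lem}
\begin{proof}
Induction on $n$, using Lemma~\ref{lem-meet}(a) and $c\langle\vec a\rangle\,b=v_c(\vec a,b)$.
\end{proof}

To prove soundness we assign to each term the greatest element that correctly describes its reductions. For a map $\tau\colon\Lambda\to D$ write $M\lhd_\tau d$ if either $d=\bot$, or else
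\begin{center}
$M$ is strongly normalising, and $c(\tau\vec K)\in\hd(d)$ whenever $M\to^*c\vec K$ with $c\vec K$ observable.
\end{center}
This relation is preserved when $M$ is reduced, $d$ is decreased or $\tau$ is increased.

\begin{lem}\label{lem-tau}
There is $\tau\colon\Lambda\to D$ such that, for all $M$ and $d$,
\[
d\dle\tau(M)\iff M\vec N\lhd_\tau d\,\tau(N_1)\cdots\tau(N_k)\ \text{ for all $k\ge0$ and all }\vec N=N_1,\ldots,N_k.
\]
\end{lem}
\begin{proof}
Let $\pi,\tau\in D^\Lambda$. The set of $d$ such that $M\vec N\lhd_\tau d\,\pi(\vec N)$ for all $\vec N$ is a lower set. It is closed under suprema by Lemma~\ref{lem-meet}(b), so it has a greatest element $\Theta(\pi,\tau)(M)$. The operator $\Theta$ is antitone in $\pi$ and monotone in $\tau$. The Knaster--Tarski theorem on $D^\Lambda\times(D^\Lambda)^{op}$ gives $\tau,\tau'$ with $\tau=\Theta(\tau',\tau)$ and $\tau'=\Theta(\tau,\tau')$. We show $p_n\circ\tau'\dle\tau$ by induction on $n$. Then $\tau'\dle\tau$, and by symmetry $\tau=\tau'$, which proves the lemma.

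The case $n=0$ is trivial. For the step, let $d=\tau'(M)$, fix $\vec N$, and put $e=d\,\tau(\vec N)$. Then $M\vec N\lhd_{\tau'}e$. The formula for $p_{n+1}$ and the induction hypothesis give $M\vec N\lhd_\tau p_{n+1}(e)$. The same formula gives $p_{n+1}(d')\,a\dle p_{n+1}(d'\,p_n(a))$ for all $d',a$. Iterating this and using the induction hypothesis again,
\[
p_{n+1}(d)\,\tau'(\vec N)\ \dle\ p_{n+1}\bigl(d\;p_n(\tau'(\vec N))\bigr)\ \dle\ p_{n+1}(e).
\]
So $M\vec N\lhd_\tau p_{n+1}(d)\,\tau'(\vec N)$ for all $\vec N$, which means $p_{n+1}(d)\dle\tau(M)$.
\end{proof}

Fix this $\tau$ and write $\lhd$ for $\lhd_\tau$.

\begin{lem}\label{lem-prop}
\hfill
\begin{itemize}
\item[(a)] $M\lhd\tau(M)$, $\ \tau(M)\,\tau(N)\dle\tau(MN)$, and $\tau(x)=\top$.
\item[(b)] If $M\to M'$, then $\tau(M)\dle\tau(M')$.
\item[(c)] If $\tau(M)\ne\bot$ and $M\to^*P\sigma$ for an observable pattern $P$, then $\tau\circ\sigma\in\mt(P,\tau(M))$.
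\item[(d)] Let $d\ne\bot$ and let the components of $M$ be strongly normalising. Suppose that for each $M'$ reached from $M$ by zero or more inner steps, $M''\lhd d$ for every head step $M'\to M''$, and $c(\tau\vec K)\in\hd(d)$ if $M'=c\vec K$ is observable. Then $M\lhd d$.
\end{itemize}
\end{lem}
\begin{proof}
The first two parts of (a), and (b), are immediate from Lemma~\ref{lem-tau}. If $\top\,\tau(\vec N)\ne\bot$, then all $N_i$ are strongly normalising. Then $x\vec N$ is strongly normalising and has no observable reduct. Hence $\tau(x)=\top$.

Part (c) is by induction on $P$. For a variable use (b). For $P=c\vec P$ we have $c(\tau(\vec P\sigma))\in\hd(\tau(M))$, and the induction hypothesis applies to each $P_i\sigma$.

Part (d) holds because every sequence of inner steps from $M$ is finite.
\end{proof}

\begin{lem}\label{lem-fund}
Let $\alpha$ be the restriction of $\tau$ to $\mathcal C$.
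\begin{itemize}
\item[(a)] $\sem M^\alpha(\tau\circ\sigma)\dle\tau(M\sigma)$ for all $M$ and $\sigma$.
\item[(b)] $\alpha_\R\dle\alpha$.
\end{itemize}
\end{lem}
\begin{proof}
(a) We use induction on $M$. By Lemma~\ref{lem-prop}(a), only the case $M=\lambda xN$ needs an argument. Take $x$ fresh for $\sigma$, and let $d=\sem M^\alpha(\tau\circ\sigma)=\lam(f)\ne\bot$. The induction hypothesis gives
\[
f(\tau(K))\dle\tau(N\sigma[K/x])\qquad\text{whenever }\tau(K)\ne\bot.
\]
For $K=x$ this shows that $N\sigma$ is strongly normalising, since $f(\top)\neq\bot$. As $M\sigma$ has no observable reduct, $M\sigma\lhd d$.

Now suppose $e=d\,\tau(K)\,\tau(\vec N)\ne\bot$. Then $K$ and $\vec N$ are strongly normalising, and $N\sigma[K/x]\vec N\lhd e$. Inner steps from $(M\sigma)K\vec N$ followed by a head step lead to a reduct of $N\sigma[K/x]\vec N$. So $(M\sigma)K\vec N\lhd e$ by Lemma~\ref{lem-prop}(d). Lemma~\ref{lem-tau} now gives $d\dle\tau(M\sigma)$.

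(b) It suffices to show $\Gamma(\alpha)\dle\alpha$. Let $a_i=\tau(N_i)$ and suppose $e=\Gamma(\alpha)(c)\,\vec a\ne\bot$. We prove $c\vec N\lhd e$ by Lemma~\ref{lem-prop}(d). The $N_i$ are strongly normalising because $a_i\ne\bot$. Let $N_i\to^*N_i'$ for all $i$. If $c\vec N'$ is observable, then $c(\vec a)\in\hd(e)$ by Lemma~\ref{lem-unfold}, and so $c(\tau\vec N')\in\hd(e)$ by Lemma~\ref{lem-prop}(b).

Consider a head step from $c\vec N'$ by a rule $cP_1\ldots P_j\mapsto R$, with $N_i'=P_i\sigma$ for $i\le j$. By Lemma~\ref{lem-prop}(c), $\tau\circ\sigma\in\mt(\vec P,(a_1,\ldots,a_j))$. Lemma~\ref{lem-unfold} and (a) give
\[
e\ \dle\ \sem R^\alpha(\tau\circ\sigma)\,a_{j+1}\cdots a_n\ \dle\ \tau(R\sigma N_{j+1}\ldots N_n).
\]
The result of the head step is a reduct of $R\sigma N_{j+1}\ldots N_n$, so it is related to $e$ by $\lhd$.
\end{proof}

\begin{thm}\label{thm-main}
Let $\R$ be a finitely branching rewrite system and $M$ any term.
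\begin{itemize}
\item[(a)] If $\sem M\ne\bot$, then $M$ is strongly normalising.
\item[(b)] If $\R$ is left-linear and $M$ is strongly normalising, then $\sem M\neq\bot$.
\end{itemize}
\end{thm}
\begin{proof}
(a) Lemma~\ref{lem-fund} with the identity substitution gives $\sem M\dle\tau(M)$, and $M\lhd\tau(M)$.

(b) By induction on the measure of $M$ we prove $\sem M\ne\bot$ together with the following statement.
\begin{itemize}
\item[$(*)$] If $P$ is a linear observable pattern and $\eta\in\mt(P,\sem M)$, then $M\to^*P\sigma$ for some $\sigma$ with $\sem\sigma\dle\eta$ on $\FV(P)$.
\end{itemize}
This is trivial if $P$ is a variable, so assume it is not. By the induction hypothesis all components of $M$ have values $\ne\bot$.

If $M=x\vec N$, then $\sem M=\top$. If $M=\lambda xN$, then $\sem M\ne\bot$ because $\sem N\ne\bot$. In both cases there are no heads, so $(*)$ is vacuous. If $M=(\lambda xN)K\vec N$, then $\sem M=\sem{N[K/x]\vec N}$ and the induction hypothesis applies to this reduct.

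Let $M=c\vec N$ and $a_i=\sem{N_i}$. Suppose that $P_1,\ldots,P_j$ are observable patterns, jointly linear, and that $\eta\in\mt(\vec P,(a_1,\ldots,a_j))$. Statement $(*)$ for the $N_i$ gives substitutions on disjoint sets of variables. They combine to a single $\sigma$ with
\begin{equation}\label{eq-combine}
N_i\to^*P_i\sigma\quad(i\le j),\qquad\sem\sigma\dle\eta\text{ on }\FV(\vec P).
\end{equation}
By left-linearity, every element of $Z^*_c(\vec a)$ therefore lies above $\sem{M'}$ for some proper reduct $M'=R\sigma N_{j+1}\ldots N_n$ of $M$. These values are $\neq\bot$ by the induction hypothesis. So $\sem M\ne\bot$ by Lemmas~\ref{lem-unfold} and~\ref{lem-meet}(a).

By the same lemmas, each head of $\sem M$ lies above $c(\vec a)$ or is a head of one of the $\sem{M'}$. For a match through a head of the first kind, $(*)$ follows from \eqref{eq-combine}. For the second kind it follows from $(*)$ for $M'$.
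\end{proof}

\section{Reduction lengths}\label{sec-length}

In this section $\R$ is left-linear and all notation refers to a weighted version of the model. Let $W$ be $\N$ with the reversed order, so that a smaller bound carries more information. We solve
\[
D=\bigl(W\times[D_+\to D]\times\Q(W\times X)\bigr)_\bot
\]
with $X$ as before. For $d=\langle w,f,H\rangle$ put $|d|=w$ and $\hd(d)=H$, and put $|\bot|=\infty$. Application and rank are defined as before. Lemma~\ref{lem-meet}(a),(c) keep their proofs. For compact $Z\subseteq D_+$ we also have $|\meet Z|=\max(\{0\}\cup\{|d|\mid d\in Z\})$, which is finite by compactness.

Define a \emph{shift} $W\times D\to D$ and an element $\nu$ as least solutions of
\begin{gather*}
k+\bot=\bot,\qquad k+\langle w,f,H\rangle=\langle k+w,\ \ml a.\,k+f(a),\ \up\{(k+m,u)\mid(m,u)\in H\}\rangle,\\
\nu=\langle0,\ \ml a.\,|a|+\nu,\ \emptyset\rangle.
\end{gather*}
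Then $(k+d)\,a=k+d\,a$. For $\vec a\in D_+^n$, the element $\nu\,\vec a$ has weight $\sum|a_i|$ and no heads.

The clause for abstraction changes as follows. Let $g(a)=\sem M^\alpha\eta_x^a$. Let $\epsilon=0$ if $x\in\FV(M)$, and $\epsilon=1$ otherwise. Then
\[
\sem{\lambda xM}^\alpha\eta=\langle\,|g(\nu)|,\ \ml a.\,(1+\epsilon|a|)+g(a),\ \emptyset\,\rangle
\]
if $g(\nu)\neq\bot$, and the value is $\bot$ otherwise. The substitution lemma still holds, because capture-free substitution does not change $\epsilon$. Matches now lie in $\Q(W\times D^{\s{Var}})$:
\begin{align*}
\mt(x,d)&=\{(0,\eta)\mid d\dle\eta(x)\},\\
\mt(c\vec P,d)&=\{(k+m,\eta)\mid(k,c(\vec a))\in\hd(d),\ (m,\eta)\in\mt(\vec P,\vec a)\},\\
\mt(\vec P,\vec a)&=\{(\textstyle\sum m_i,\eta)\mid(m_i,\eta)\in\mt(P_i,a_i)\text{ for all }i\}.
\end{align*}
In \eqref{eq-v}, the element $c\langle\vec a\rangle$ receives the weight $\sum|a_i|$ and, if observable, the heads $\up(0,c(\vec a))$. A rule $c\vec P\mapsto R$ and a match $(m,\eta)\in\mt(\vec P,\vec a)$ contribute to $Z_c(\vec a)$ the element
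\begin{equation}\label{eq-cost}
k+\sem R^\alpha\eta,\qquad\text{where }\ k=1+m+\sum_{x\in\FV(\vec P)\setminus\FV(R)}|\eta(x)|.
\end{equation}
We call the variables in this sum \emph{discarded}. Continuity and Lemma~\ref{lem-unfold} hold for the same reasons as before. We now write $\sem M$ for the value under $\alpha_\R$ when every variable denotes $\nu$.

\begin{lem}\label{lem-lower}
If $M$ is strongly normalising, then $|\sem M|\le h(M)$.
\end{lem}
\begin{proof}
Say that $M$ \emph{attains} $d\in D_+$ if $|d|\le h(M)$ and the following holds. For every linear observable non-variable pattern $P$ and every $(m,\eta)\in\mt(P,d)$, there is a reduction $M\to^*P\sigma$ of at least $m$ steps with $\sem\sigma\dle\eta$ on $\FV(P)$. For $d=\sem M$ the corresponding statement about variable patterns is trivially true.

The elements attained by $M$ form an upper set, closed under infima of compact subsets. If $M$ reduces to $M'$ in at least $k$ steps and $M'$ attains $d$, then $M$ attains $k+d$. We show by induction on the measure that $M$ attains $\sem M$.

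If $M$ is $x\vec N$ or $\lambda xN$, then $\sem M$ has no heads, and its weight is the sum of the weights of the components. The induction hypothesis gives the claim.

If $M=(\lambda xN)K\vec N$, then $\sem M=k+\sem{N[K/x]\vec N}$ with $k=1+\epsilon|\sem K|\le1+\epsilon h(K)$. The term $M$ reduces to $N[K/x]\vec N$ in at least $k$ steps: if $\epsilon=1$, first perform a longest reduction of $K$.

Let $M=c\vec N$ and $a_i=\sem{N_i}$. By the induction hypothesis and linearity, a match $(m,\eta)$ of jointly linear patterns $P_1,\ldots,P_j$ against $a_1,\ldots,a_j$ gives \eqref{eq-combine}, with at least $m$ steps in total. Also $\sum|a_i|\le h(M)$. So $M$ attains $c\langle\vec a\rangle$.

Suppose the match belongs to a rule $c\vec P\mapsto R$. Each discarded $\sigma x$ has smaller measure than $M$, so $|\eta(x)|\le|\sem{\sigma x}|\le h(\sigma x)$. Perform the reductions \eqref{eq-combine}, then a longest reduction of each discarded $\sigma x$, and then apply the rule. This takes $M$ to $M'=R\sigma N_{j+1}\ldots N_n$ in at least $k$ steps, with $k$ as in \eqref{eq-cost}. The corresponding elements of $Z^*_c(\vec a)$ lie above $k+\sem{M'}$, so $M$ attains them. Lemma~\ref{lem-unfold} completes the proof.
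\end{proof}

\begin{lem}\label{lem-upper}
Suppose $\sem M\ne\bot$ and $M$ reduces to $M'$ in $n$ steps.
\begin{itemize}
\item[(a)] $n\le|\sem M|$.
\item[(b)] If $M'=P\sigma$ for a linear observable pattern $P$, then there are $\sigma_0$ and $m$ with $(m,\sem{\sigma_0})\in\mt(P,\sem M)$, and reductions $\sigma_0x\to^*\sigma x$ of lengths $n_x$ for $x\in\FV(P)$, such that $n\le m+\sum n_x$.
\end{itemize}
\end{lem}
\begin{proof}
We use lexicographic induction on the pair $(|\sem M|,\text{size of }M)$. Part (b) is trivial for a variable $P$, so assume $P$ is not a variable. The components of $M$ have values $\ne\bot$ by strictness. Unless $M$ has the form $(\lambda xN)K\vec N$, their weights add up to at most $|\sem M|$, so the induction hypothesis applies to them.

Suppose first that the reduction has no head step and $M$ is not of the form $(\lambda xN)K\vec N$. Then (a) follows by adding up over the components. In (b) we must have $M=c\vec N$ and $P=c\vec P$, and $(0,c(\sem{\vec N}))$ is a head of $\sem M$. By linearity, the data given by (b) for the $N_i$ combine to the required data for $M$.

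If $M=(\lambda xN)K\vec N$ and there is no head step, then (b) is vacuous. To prove (a) we may append a head step.

It remains to treat a reduction containing a head step. We shall find $k\ge1$ and a term $M_0$ that reduces to $M'$ in $n_0$ steps, such that
\begin{equation}\label{eq-claim}
\sem M\dle k+\sem{M_0},\qquad n\le k+n_0 .
\end{equation}
This suffices. Indeed $k+|\sem{M_0}|\le|\sem M|$, so the induction hypothesis applies to $M_0$ and gives (a). A match $(m,\eta)$ for $\sem{M_0}$ yields the match $(k+m,\eta)$ for $\sem M$, which gives (b).

Let the first head step be $(\lambda xN')K'\vec N'\to N'[K'/x]\vec N'$, where $M=(\lambda xN)K\vec N$. Take $M_0=N[K/x]\vec N$ and $k=1+\epsilon|\sem K|$. Then $\sem M=k+\sem{M_0}$. Replay in $M_0$ the steps that led from $K$ to $K'$, then those from $N$ and $\vec N$, and then the rest of the reduction. If $\epsilon=0$, each step in $K$ is replayed at least once. If $\epsilon=1$, then $|\sem K|<|\sem M|$, and by the induction hypothesis there were at most $|\sem K|$ such steps. This proves \eqref{eq-claim}.

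Now let $M=cN_1\ldots N_l$, and let the first head step use a rule $cP_1\ldots P_j\mapsto R$ after reductions $N_i\to^*P_i\sigma'$ for $i\le j$. Part (b) for these $N_i$, with linearity, gives $\sigma_0$, $m$ and $n_x$. Here $(m,\sem{\sigma_0})$ is a match for the rule, and $m+\sum n_x$ bounds the total number of steps in $N_1,\ldots,N_j$. Take $M_0=R\sigma_0N_{j+1}\ldots N_l$, and take $k$ from \eqref{eq-cost} with $\eta=\sem{\sigma_0}$. Lemma~\ref{lem-unfold} gives $\sem M\dle k+\sem{M_0}$.

For discarded $x$ we have $|\sem{\sigma_0x}|<k\le|\sem M|$, so $n_x\le|\sem{\sigma_0x}|$ by the induction hypothesis. For every other $x$, the $n_x$ steps are replayed at least once in $R\sigma_0\to^*R\sigma'$. Replaying also the steps in $N_{j+1},\ldots,N_l$ and the rest of the reduction proves \eqref{eq-claim}.
\end{proof}

\begin{thm}\label{thm-length}
If $\R$ is finitely branching and left-linear, then $|\sem M|=h(M)$ for every term $M$.
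\end{thm}
\begin{proof}
Lemma~\ref{lem-lower} gives $\le$ and Lemma~\ref{lem-upper}(a) gives $\ge$. Each inequality is trivial when its larger side is $\infty$.
\end{proof}

\section{The limits of strict models}\label{sec-limits}

One would like Theorem~\ref{thm-main}(b) to hold for all rewrite systems, perhaps in a different model. We show that it cannot.

A \emph{strict model} is a set $D$ with an element $\bot$, a binary application, and values $\sem M\eta\in D$ depending on $\eta$ only at $\FV(M)$, such that
\begin{itemize}
\item[(S1)] $\sem x\eta=\eta(x)$, $\ \sem{MN}\eta=(\sem M\eta)(\sem N\eta)$, and $d\,\bot=\bot$;
\item[(S2)] $(\sem{\lambda xM}\eta)\,a=\sem M\eta_x^a$ for all $a\ne\bot$;
\item[(S3)] if $\sem M\eta_x^a=\sem N\eta_x^a$ for all $a$, then $\sem{\lambda xM}\eta=\sem{\lambda xN}\eta$.
\end{itemize}
No order is assumed, and the constants may have any values. The models of \cite{Ber05}, \cite{CS07} and Section~\ref{sec-model} satisfy these laws. A model is \emph{exact} for a reduction relation if the closed terms with value $\ne\bot$ are precisely the strongly normalising ones.

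Put $I=\lambda z.z$, $\delta=\lambda z.zz$ and $G(N)=(\lambda y.I)N$. In a strict model $\sem{G(N)}\eta$ is $\sem I$ if $\sem N\eta\ne\bot$, and $\bot$ otherwise. In an exact model $\sem I$ and $\sem\delta$ are different from $\bot$.

\begin{thm}\label{thm-nonlinear}
For a non-variable pattern $L$ the following are equivalent.
\begin{itemize}
\item[(i)] Every one-rule system $\{L\mapsto R\}$ has an exact strict model.
\item[(ii)] $L$ is linear.
\end{itemize}
More precisely, if $u$ occurs more than once in $L$, then $\{L\mapsto u\}$ has no exact strict model.
\end{thm}
\begin{proof}
Theorem~\ref{thm-main} shows that (ii) implies (i). Let $u$ be repeated in $L$, and suppose that $\{L\mapsto u\}$ has an exact strict model. By (S3), the terms
\[
M_1=\lambda x.G(xx),\qquad M_2=\lambda x.G(G(xx))
\]
have the same value. Obtain $T_1$ from $L$ by replacing all variables by $M_1$. Obtain $T_2$ in the same way, except that one occurrence of $u$ is replaced by $M_2$. By (S1), $\sem{T_1\delta}=\sem{T_2\delta}$. Since $T_1\delta\to M_1\delta\to G(\delta\delta)$, the term $T_1\delta$ is not strongly normalising. We reach a contradiction by showing that $T_2\delta$ is.

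Until the rule is used, the only steps from $T_2\delta$ are $\beta$-steps within the inserted terms. These are finite in number and lead to terms $T\delta$ with exactly as many occurrences of constants as $L$. An instance of $L$ in $T\delta$ must contain all these occurrences and must have as many arguments as $L$. So it is $T$ itself, and $u$ is bound to a common reduct of $M_1$ and $M_2$.

The only proper reduct of $M_1$ is $\lambda x.I$. The proper reducts of $M_2$ are $\lambda x.G(I)$ and $\lambda x.I$. Hence the rule can only produce $(\lambda x.I)\delta$, which is strongly normalising.
\end{proof}

Thus exactness already fails for idempotence, $\s f\,u\,u\mapsto u$, and for surjective pairing. It also fails for left hand sides that are linear but not algebraic. In the next statement $Z(x)$ matches any term, as in higher-order pattern matching, whereas $u$ in $\lambda x.u$ matches only terms without $x$ free.

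\begin{prop}
None of the following rules, taken alone with $\beta$, has an exact strict model:
\[
\s f(uv)\mapsto v,\qquad\s f(\lambda x.u)\mapsto u,\qquad\s f(\lambda x.\s s\,Z(x))\mapsto\lambda x.Z(x).
\]
\end{prop}
\begin{proof}
For the three rules take, respectively,
\[
\begin{array}{ll}
M_1=G(\delta),&M_2=I;\\
M_1=\lambda x\lambda w.(\lambda y.G(ww))x,\qquad&M_2=\lambda x\lambda w.G((\lambda y.x)(ww));\\
M_1=\lambda x.\s s\,(G(xx)),&M_2=\lambda x.(\lambda y.\s sI)(xx).
\end{array}
\]
In an exact strict model, (S1)--(S3) give $\sem{M_1}=\sem{M_2}$ in each case. The term $\s fM_1\delta$ reduces to a term containing $\delta\delta$. On the other hand $\s fM_2\delta$ is strongly normalising. In the first case it is normal. In the other two cases the rule applies only after $M_2$ has been reduced to $\lambda x\lambda w.I$ or $\lambda x.\s sI$, respectively, and it then produces $(\lambda x.I)\delta$.
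\end{proof}

Finite branching is needed as long as recursive constants are interpreted as limits of their finite unfoldings. Consider the left-linear rules, for all $n\in\N$,
\[
\s{any}\mapsto\s S^n0,\qquad\s g(\s Sx)\mapsto\s gx,\qquad\s g_{n+1}(\s Sx)\mapsto\s g_nx,\qquad\s g_0\mapsto\s g_0 .
\]
The term $\s g\,\s{any}$ is strongly normalising, but no $\s g_n\,\s{any}$ is. So no model is exact in which application is continuous and $\sem{\s g}$ is the supremum of the chain $\sem{\s g_n}$.

\section{Typed calculi}\label{sec-type}

We return to the model of Section~\ref{sec-model} and use the abstract setting of \cite[Section~4]{Ber05}. A \emph{type system} consists of a set of types and a relation $\Delta\vdash M:\rho$. Here $\Delta$ assigns types to some set of constants, and $M$ is a closed term over these constants.

A \emph{type interpretation} assigns to each type a set $\|\rho\|\subseteq D_+$, subject to one condition. Call $\alpha$ \emph{total} for $\Delta$ if $\alpha(c)\in\|\Delta(c)\|$ for all $c$. The condition is that $\sem M^\alpha\in\|\rho\|$ whenever $\Delta\vdash M:\rho$ and $\alpha$ is total for $\Delta$.

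Call the type system \emph{substitutive} if $\Delta\vdash c:\Delta(c)$ always holds, and if $\Delta'\vdash M:\rho$ implies $\Delta\vdash M\theta:\rho$ whenever $\theta$ replaces each constant $c$ by a closed term with $\Delta\vdash\theta(c):\Delta'(c)$. System $F$ is an example.

\begin{thm}\label{thm-type}
Let $\R$ be finitely branching and let $\Delta$ assign types to its constants. If $\alpha_\R$ is total for some type interpretation, then all terms typeable under $\Delta$ are strongly normalising. The converse holds if $\R$ is left-linear and the type system is substitutive.
\end{thm}
\begin{proof}
The first statement follows from Theorem~\ref{thm-main}(a). For the converse put
\[
\|\rho\|=\{\sem M\mid\Delta\vdash M:\rho\}.
\]
This omits $\bot$ by Theorem~\ref{thm-main}(b), and it makes $\alpha_\R$ total. Let $\Delta'\vdash M:\rho$ and let $\alpha$ be total for $\Delta'$. Choose $\theta$ with $\Delta\vdash\theta(c):\Delta'(c)$ and $\sem{\theta(c)}=\alpha(c)$ for all $c$. Then $\sem M^\alpha=\sem{M\theta}\in\|\rho\|$.
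\end{proof}

As in \cite{CS07}, neither normalisation of the underlying type system nor type preservation by the rules is assumed. The converse asserts that some interpretation works. It does not say that a prescribed one does, such as the one used below.

\section{Applications}\label{sec-appl}

Consider Curry-style system $F$ over the types
\[
\rho::=p\mid\s{boole}\mid\nat\mid\lst(\rho)\mid\rho+\rho'\mid\rho\to\rho'\mid\forall p\,\rho .
\]
Let $\Sigma$ be a first-order signature consisting of $0$, $\s S$ and new symbols, each of type $\nat\to\cdots\to\nat$ according to its arity. Let $\mathcal S$ be a finitely branching left-linear first-order system over $\Sigma$ with no rules for $0$ or $\s S$. Let $\R$ consist of $\mathcal S$, \eqref{eq-basic}, \eqref{eq-bar} and \eqref{eq-case}.

The constants of \eqref{eq-basic} and the constants without rules have their usual polymorphic types, with $\oplus:\forall p.\,p\to p\to p$. The others have the universal closures of
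\begin{align*}
\case&:(p+q)\to(p\to r)\to(q\to r)\to r,\\
\Phi&:((\nat\to p)\to\nat)\to(\nat\to(p\to\nat)\to p)\to\lst(p)\to\nat,\\
\Psi&:((\nat\to p)\to\nat)\to(\nat\to(p\to\nat)\to p)\to\lst(p)\to\nat\to\s{boole}\to p.
\end{align*}

The system $\mathcal S$ is \emph{$C_\varepsilon$-terminating} if, together with the two rules for $\oplus$, it terminates on first-order terms over $\Sigma\cup\{\oplus\}$ \cite{Gra94}. This is stronger than termination \cite{Toy87}. Every system oriented by a lexicographic path order has the property; for \eqref{eq-arith} take the precedence ${\times}>{+}>\s S$.

Strong normalisation is known for system $F$ with each of these features separately: first-order rules \cite{BTG91}, permutative conversions \cite{TM05}, and bar recursion with choice \cite{Ber08}. The use of $C_\varepsilon$-termination to isolate the first-order part of a higher-order system appears in \cite{FK11}. We know of no earlier proof for the combination.

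Let $\Ob$ consist of $(\case,3)$ and of the symbols of $\Sigma$ and $\s T,\s F,\nil,\cons,\s{inl},\s{inr}$, each with its arity. We write $c$ for $\alpha_\R(c)$. If no rule for $c$ has more than $n$ arguments and $(c,m)\notin\Ob$ for all $m\ge n$, then
\begin{equation}\label{eq-top}
c\langle a_1,\ldots,a_n\rangle=\top .
\end{equation}
Indeed, induction on $m$ gives $p_m(\top)\dle c\langle\vec a,\vec b\rangle$ for all $\vec b$. Hence the defined constants of \eqref{eq-basic} and \eqref{eq-bar} satisfy $c\,\vec a=\meet Z_c(\vec a)$ when $\vec a$ has the length used in their rules.

Call a nonempty upper subset of $D_+$ \emph{proper}. For proper $A$ and any $B$ let
\[
A\to B=\{d\mid d\,a\in B\text{ for all }a\in A\}.
\]
Define $\lst(A)$ by recursion on rank. It contains $d\ne\bot$ if and only if $a\in A$ and $s\in\lst(A)$ for all $\cons(a,s)\in\hd(d)$.

Define the sets $A+B$ inductively, simultaneously for all proper $A,B$. An element $d\neq\bot$ belongs to $A+B$ if
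\begin{itemize}
\item $a\in A$ for all $\s{inl}(a)\in\hd(d)$, and $b\in B$ for all $\s{inr}(b)\in\hd(d)$;
\item for each $\case(m,f,g)\in\hd(d)$ there are proper $A',B'$ with $m\in A'+B'$, $f\in A'\to(A+B)$ and $g\in B'\to(A+B)$.
\end{itemize}
A \emph{candidate} is a proper set $C$ that is closed under infima of compact subsets and satisfies
\begin{itemize}
\item[(C)] $\case\langle m,f,g\rangle\in C$ whenever $A,B$ are proper, $m\in A+B$, $f\in A\to C$ and $g\in B\to C$.
\end{itemize}

\begin{lem}\label{lem-case}
If $C$ is a candidate, $m\in A+B$, $f\in A\to C$ and $g\in B\to C$, then $\case\,m\,f\,g\in C$.
\end{lem}
\begin{proof}
We use induction on the stage at which $m$ enters $A+B$, for all $A,B,f,g$ at once. By Lemma~\ref{lem-unfold} and (C), it suffices to show $Z_{\case}(m,f,g)\subseteq C$. An element of this set lies above $f\,a$ with $a\in A$, or above $g\,b$ with $b\in B$, or above
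\[
\case\;m'\;\lam(\ml x.\case\,(f'x)\,f\,g)\;\lam(\ml x.\case\,(g'x)\,f\,g)
\]
with $\case(m',f',g')\in\hd(m)$. The first two lie in $C$. In the last case there are $A',B'$ such that $m'$ enters $A'+B'$ at an earlier stage, and the elements $f'x$ $(x\in A')$ and $g'x$ $(x\in B')$ enter $A+B$ at earlier stages. The induction hypothesis puts the two abstractions in $A'\to C$ and $B'\to C$. Applied to $m'$, it then puts the displayed element in $C$.
\end{proof}

\begin{lem}\label{lem-cand}
$D_+$ is a candidate. Candidates are closed under nonempty intersections, $\lst$, $+$ and $\to$.
\end{lem}
\begin{proof}
Intersections are clear. Membership in $D_+$, $\lst(A)$ or $A+B$ requires $d\ne\bot$ and a condition on each head separately. So these sets are proper and closed under compact infima, by Lemma~\ref{lem-meet}(a). They satisfy (C) because $\case\langle m,f,g\rangle$ has the heads $\up\case(m,f,g)$.

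Let $A_0$ and $C$ be candidates. The set $A_0\to C$ is proper, and it is closed under compact infima by Lemma~\ref{lem-meet}(a). To check (C), let $m\in A+B$, $f\in A\to(A_0\to C)$, $g\in B\to(A_0\to C)$ and $z\in A_0$. By \eqref{eq-v} and \eqref{eq-top},
\[
\case\langle m,f,g\rangle\,z=\case\;m\;\lam(\ml x.fxz)\;\lam(\ml x.gxz),
\]
which lies in $C$ by Lemma~\ref{lem-case}.
\end{proof}

Interpret $\nat$ and $\s{boole}$ by $D_+$, and $\lst$, $+$, $\to$ by the operations above. Let type variables range over candidates and interpret $\forall$ by intersection. The usual induction on typing derivations, using $\lam(f)\,a=f(a)$, shows that this is a type interpretation on closed types.

The constants without rules are total by the definitions, and $\case$ is total by Lemma~\ref{lem-case}. For the constants of \eqref{eq-basic} it suffices to check that $Z_c(\vec a)$ is contained in the result candidate. This is immediate for $\s{if}$ and $\oplus$. For the others it follows by induction on the rank of a matched argument. For example, each element of $Z_{\s{rec}}(u,v,n)$ lies above $u$, or above $v\,n'\,(\s{rec}\,u\,v\,n')$ with $\s S(n')\in\hd(n)$.

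\begin{lem}\label{lem-fo}
If $\mathcal S$ is $C_\varepsilon$-terminating, then the symbols of $\Sigma$ are total.
\end{lem}
\begin{proof}
Let $s,t$ range over first-order terms over $\Sigma\cup\{\oplus\}$. By recursion on rank, say that $t$ \emph{covers} $d$ if $d\ne\bot$ and, for each $c(\vec a)\in\hd(d)$ with $c\in\Sigma$, there is a reduction $t\to^*c\vec s$ such that each $s_i$ covers $a_i$. We note three facts.

First, the elements covered by $t$ form an upper set closed under compact infima, and it includes the elements covered by reducts of $t$.

Second, every $d\ne\bot$ is covered. Take $F$ from Lemma~\ref{lem-meet}(c). By induction on rank, cover the arguments of each $c(\vec a)\in F$ with $c\in\Sigma$ by terms $\vec s$. Then join a variable and the finitely many terms $c\vec s$ by $\oplus$.

Third, if $s$ covers $a$ and $\eta\in\mt(P,a)$ for a linear $\Sigma$-pattern $P$, then $s\to^*P\sigma$ where $\sigma x$ covers $\eta(x)$ for all $x\in\FV(P)$. This follows by induction on $P$.

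By the second fact it suffices to prove: if $c\in\Sigma$ and each $s_i$ covers $a_i$, then $c\vec s$ covers $c\,\vec a$. We use induction on $h(c\vec s)$, which is finite by assumption. Clearly $c\vec s$ covers $c\langle\vec a\rangle$. Let $c\vec P\mapsto R$ be a rule and $\eta\in\mt(\vec P,\vec a)$. By the third fact and linearity, $c\vec s\to^+R\sigma$ where $\sigma x$ covers $\eta(x)$ for all $x\in\FV(\vec P)$. All subterms of $R\sigma$ have smaller $h$ than $c\vec s$. So a side induction on $R$ shows that $R\sigma$ covers $\sem R\eta$. Hence $c\vec s$ covers every element of $Z_c(\vec a)$, and therefore it covers $c\,\vec a$.
\end{proof}

The next proof adapts the continuity argument of \cite{Ber05} to lists and numbers that may be nondeterministic.

\begin{lem}\label{lem-bar}
$\Phi$ and $\Psi$ are total.
\end{lem}
\begin{proof}
Let $L_0=D_+$. Let $L_{n+1}$ consist of those $s\in D_+$ such that $\nil\notin\hd(s)$ and $t\in L_n$ for all $\cons(a,t)\in\hd(s)$. These are upper sets. We claim that for $s\in L_n$ and $x,k\in D_+$ with $\rk(k)\le n$,
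\begin{equation}\label{eq-lists}
s*x\in L_{n+1},\qquad\s F\notin\hd(k<\lh\,s),\qquad\get\,s\,k\dle\get\,(s*x)\,k,
\end{equation}
where the first statement does not involve $k$.

Each head of $s*x$ lies above $\cons(a,t*x)$ for some $\cons(a,t)\in\hd(s)$, or, if $\nil\in\hd(s)$, above $\cons(x,\nil)$. The first statement follows by induction on $n$.

We prove the other two by induction on $n$ as well. Ranks are positive, so $n\ge1$ and $\nil\notin\hd(s)$. Below, $\cons(a,t)$ ranges over heads of $s$ and $\s S(k')$ over heads of $k$, so that $t\in L_{n-1}$ and $\rk(k')\le n-1$. Each head of $\lh\,s$ lies above some $\s S(\lh\,t)$. So each element of $Z_<(k,\lh\,s)$ lies above $\s T$ or above some $k'<\lh\,t$, and the second statement follows. Each element of $Z_{\get}(s*x,k)$ lies above some $a$, in which case $0\in\hd(k)$, or above some $\get\,(t*x)\,k'\sqsupseteq\get\,t\,k'$. In both cases it lies above $\get\,s\,k$. This proves \eqref{eq-lists}.

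Now fix a candidate $A$ and elements $y\in(D_+\to A)\to D_+$ and $g\in D_+\to(A\to D_+)\to A$. For $s\in\lst(A)$ put $\varphi(s)=\Phi ygs$ and $\psi_s(k)=\Psi ygsk(k<\lh\,s)$. Then $\varphi(s)=y\,\lam(\psi_s)$. For $k,b\ne\bot$, the value $\Psi ygskb$ is the infimum of
\[
\get\,s\,k\quad\text{if }\s T\in\hd(b),\qquad\qquad g\,k\,\lam(\ml x.\varphi(s*x))\quad\text{if }\s F\in\hd(b).
\]
Consequently, if $\varphi(s*x)\ne\bot$ for all $x\in A$, then $\Psi ygskb\in A$ for all $k,b\ne\bot$, and $\varphi(s)\ne\bot$. So it suffices to show that $\varphi$ never takes the value $\bot$ on $\lst(A)$.

Suppose $\varphi(s_0)=\bot$. By the last observation there are $x_n\in A$ such that the lists $s_{n+1}=s_n*x_n$ all satisfy $\varphi(s_n)=\bot$. By \eqref{eq-lists}, $s_n\in L_n$. Define continuous functions $f_n\colon D_+\to D$ by $f_n(k)=\get\,s_n\,k$ if $\rk(k)\le n$, and $f_n(k)=\bot$ otherwise. By \eqref{eq-lists} they form a chain, and $f_n\dle\psi_{s_n}$. Their supremum $f$ maps $D_+$ into $A$, so $y\,\lam(f)\ne\bot$. By continuity $y\,\lam(f_n)\ne\bot$ for some $n$. Hence $\varphi(s_n)\ne\bot$, a contradiction.
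\end{proof}

\begin{thm}
System $F$ extended by primitive recursion, choice, modified bar recursion, sums with permutative conversions, and $\mathcal S$ is strongly normalising if and only if $\mathcal S$ is $C_\varepsilon$-terminating.
\end{thm}
\begin{proof}
The condition is necessary, because all first-order terms over $\Sigma\cup\{\oplus\}$ are typeable. If it holds, then all constants are total by Lemmas~\ref{lem-case}--\ref{lem-bar} and the remarks between them. Theorem~\ref{thm-type} gives the result for closed terms, and open terms can be closed by abstraction.
\end{proof}

In particular, the whole running example \eqref{eq-basic}--\eqref{eq-arith} is strongly normalising on typeable terms.

\begin{thebibliography}{BBC98}
\bibitem[AJ94]{AJ94} S.~Abramsky and A.~Jung. Domain theory. In \emph{Handbook of Logic in Computer Science}, vol.~3. Oxford University Press, 1994.
\bibitem[BBC98]{BBC98} S.~Berardi, M.~Bezem and T.~Coquand. On the computational content of the axiom of choice. \emph{J. Symbolic Logic} 63:600--622, 1998.
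\bibitem[Ber05]{Ber05} U.~Berger. Strong normalisation for applied lambda calculi. \emph{Log. Methods Comput. Sci.} 1(2:3), 2005.
\bibitem[Ber08]{Ber08} U.~Berger. A domain model characterising strong normalisation. \emph{Ann. Pure Appl. Logic} 156:39--50, 2008.
\bibitem[BO05]{BO05} U.~Berger and P.~Oliva. Modified bar recursion and classical dependent choice. In \emph{Logic Colloquium '01}, Lecture Notes in Logic 20, 2005.
\bibitem[BG13]{BG13} A.~Bernadet and S.~Graham-Lengrand. Non-idempotent intersection types and strong normalisation. \emph{Log. Methods Comput. Sci.} 9(4:3), 2013.
\bibitem[Bla16]{Bla16} F.~Blanqui. Termination of rewrite relations on $\lambda$-terms based on Girard's notion of reducibility. \emph{Theoret. Comput. Sci.} 611, 2016. arXiv:1509.00649.
\bibitem[BTG91]{BTG91} V.~Breazu-Tannen and J.~Gallier. Polymorphic rewriting conserves algebraic strong normalization. \emph{Theoret. Comput. Sci.} 83:3--28, 1991.
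\bibitem[CS07]{CS07} T.~Coquand and A.~Spiwack. A proof of strong normalisation using domain theory. \emph{Log. Methods Comput. Sci.} 3(4:12), 2007.
\bibitem[FK11]{FK11} C.~Fuhs and C.~Kop. Harnessing first order termination provers using higher order dependency pairs. In \emph{FroCoS 2011}.
\bibitem[G$^+$03]{GHK03} G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove and D.~S. Scott. \emph{Continuous Lattices and Domains}. Cambridge University Press, 2003.
\bibitem[Gra94]{Gra94} B.~Gramlich. Generalized sufficient conditions for modular termination of rewriting. \emph{Appl. Algebra Engrg. Comm. Comput.} 5:131--158, 1994.
\bibitem[LRS09]{LRS09} F.~J. L\'opez-Fraguas, J.~Rodr\'iguez-Hortal\'a and J.~S\'anchez-Hern\'andez. A fully abstract semantics for constructor systems. In \emph{RTA 2009}, LNCS 5595, 320--334.
\bibitem[Pit96]{Pit96} A.~M. Pitts. Relational properties of domains. \emph{Inform. and Comput.} 127:66--90, 1996.
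\bibitem[PS95]{PS95} J.~van de Pol and H.~Schwichtenberg. Strict functionals for termination proofs. In \emph{TLCA 1995}.
\bibitem[Rib07]{Rib07} C.~Riba. Strong normalization as safe interaction. In \emph{LICS 2007}.
\bibitem[TM05]{TM05} M.~Tatsuta and G.~Mints. A simple proof of second-order strong normalization with permutative conversions. \emph{Ann. Pure Appl. Logic} 136:134--155, 2005.
\bibitem[Toy87]{Toy87} Y.~Toyama. Counterexamples to termination for the direct sum of term rewriting systems. \emph{Inform. Process. Lett.} 25:141--143, 1987.
\bibitem[Vog76]{Vog76} H.~Vogel. Ein starker Normalisationssatz f\"ur die bar-rekursiven Funktionale. \emph{Arch. Math. Logik Grundlag.} 18:81--84, 1976.
\bibitem[Vri87]{Vri87} R.~de Vrijer. Exactly estimating functionals and strong normalization. \emph{Indag. Math.} 49:479--493, 1987.
\end{thebibliography}

\end{document}
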